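\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{On the cobar construction of a bialgebra as a free module algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cobar construction, DG-bialgebra, homotopy G-algebra, module algebra}

\begin{abstract}
We give a short proof of Kadeishvili's theorem that the cobar construction of a
DG-bialgebra is a homotopy G-algebra, so that its bar construction is a
DG-bialgebra. The unreduced cobar construction is a free module algebra on one
element, and the identities need only be tested on that element.
\end{abstract}

\maketitle

\section{Introduction}

The definition of the cobar construction $\Omega A$ uses only the coalgebra
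structure of $A$. If $A$ is a DG-bialgebra, what becomes of its product?

The first answer is due to Adams \cite{Adams}: mod 2, the rule
$[a]\smile_1[b]=[ab]$ extends to an operation on $\Omega A$ with
$$
d(x\smile_1y)+dx\smile_1y+x\smile_1dy=xy+yx .
$$
Kadeishvili \cite{Kad} proved that this is the first of a sequence of operations
$$
E_{1,k}:\Omega A\otimes(\Omega A)^{\otimes k}\to\Omega A,\qquad k\geq1,
$$
which make $\Omega A$ a \emph{homotopy G-algebra} (hGa) in the sense of
Gerstenhaber and Voronov \cite{GV}. Hence the bar construction $B\Omega A$ is a
DG-bialgebra.

In this note we deduce Kadeishvili's theorem from a universal property. We obtain
the same operations, with signs, for any DG-bialgebra over any commutative ring.

We know of two earlier proofs.

The first is the direct one of \cite{Kad}. The operations are prescribed on
generators and extended by distributivity, and the two remaining families of
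identities are verified by calculations on short words and inductions on length.
Young \cite{Young} carried this out with signs; see also \cite{Quesney}.

The second uses operads. Gerstenhaber and Schack \cite{GS} observed that the
tensor powers of an ungraded bialgebra form an operad with multiplication, whose
cochain complex is an unreduced cobar construction (see also \cite{Menichi}). By
\cite{GV} such a complex is an hGa. Written out in full, this proof consists of
checking the operad axioms, proving the pre-Jacobi identities for the braces of an
operad, and extracting the other two families from them. One must then take
account of the internal differential and pass to the reduced construction.

Here we present a third proof. The bialgebra $A$ acts diagonally on the unreduced
cobar construction $F=T(sA)$, and \emph{$F$ is the free $A$-module algebra on the
element $t=[1]$}. Let $\pi:BF\to F$ be the universal twisting cochain. All the
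operations $E_{1,k}$ are components of the single morphism of module algebras
$$
\rho:F\to\Hom(BF,F),\qquad \rho(t)=t\eps+\pi .
$$
Distributivity says that $\rho$ is multiplicative. The identities involving the
differential hold because $t\eps+\pi$ satisfies Brown's condition. The pre-Jacobi
identities say that two morphisms out of $F$ are equal, and they agree on $t$.
Thus no sums over insertions have to be matched or cancelled, and the explicit
formula for $E_{1,k}$ is not used to prove any of the identities.

The tools are classical. Algebra maps into a convolution algebra are Sweedler's
measurings \cite{Sweedler}. Anel and Joyal \cite{AJ} construct bar and cobar from
measurings of the free DG-algebra on a Maurer--Cartan element, and our
Proposition~\ref{free} is an equivariant counterpart of their description. Closest
in spirit is Keller's explanation \cite{Keller} of the product on the bar
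construction of the Hochschild complex as composition in an endomorphism
coalgebra. Section~\ref{hga} is a form of the bar interpretation in \cite{GV}; a
dual form appears in \cite[Section~3]{Franz}. A different relation between
$\Omega A$ and module algebras is studied in \cite{FL}. What we believe to be new
is only the derivation of the hGa identities from the freeness of $F$.

\section{Notation and preliminaries}

Fix a commutative ring $R$. In \cite{Kad} one has $R=\mathbb Z_2$, and in that case
all signs below may be deleted. Modules are $\mathbb Z$-graded, differentials and
the suspension $s$ have degree $+1$, and the Koszul sign rule is in force. Algebras
have units and coalgebras have counits $\eps$. We write
$\Delta c=c^{(1)}\otimes c^{(2)}$, with summation understood.

Throughout, $A$ is a \emph{DG-bialgebra}: a DG-algebra and a DG-coalgebra such that
$\Delta$ and $\eps$ are algebra maps. We put $\bar A=\ker\eps$; for connected $A$
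this is $A^{>0}$.

\subsection{Cobar and bar constructions}

The \emph{unreduced cobar construction} is the tensor algebra $F=T(sA)$, with words
written $[a_1,\dots,a_n]$. Its differential $D$ is the derivation given by
\begin{equation}\label{D}
D[a]=-[da]+(-1)^{|a^{(1)}|}[a^{(1)},a^{(2)}].
\end{equation}
The (reduced) \emph{cobar construction} is the subalgebra $\Omega A=T(s\bar A)$.
Its differential $d$ is given by the same formula with $\Delta a$ replaced by
$\Delta a-1\otimes a-a\otimes1$.

The \emph{bar construction} of a DG-algebra $M$ is the tensor coalgebra
$BM=T^c(s^{-1}M)$, with words written $\langle y_1|\dots|y_k\rangle$. Let
$\pi:BM\to M$ be the map of degree 1 which sends $\langle y\rangle$ to $y$ and
kills words of all other lengths. The differential of $BM$ is the coderivation with
$$
\pi d\langle y\rangle=-dy,\qquad
\pi d\langle y_1|y_2\rangle=(-1)^{|y_1|-1}y_1y_2,
$$
and $\pi d=0$ on the other words. For augmented $M$, the words with letters in the
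augmentation ideal span the \emph{reduced} bar construction.

\subsection{Twisting cochains}\label{twist}

In a DG-algebra $(M,d)$ put $\ad_u x=ux-(-1)^{|u||x|}xu$. An element $u$ of degree 1
is \emph{twisting} if $du=u^2$. In that case $d-\ad_u$ is again a differential of
the algebra $M$, its square being $\ad_{u^2-du}=0$, and for $v$ of degree 1
\begin{equation}\label{shift}
(d-\ad_u)v-v^2=d(u+v)-(u+v)^2 .
\end{equation}

For a DG-coalgebra $C$, the convolution algebra $\Hom(C,M)$ is a DG-algebra with
$$
(f\smile g)(c)=(-1)^{|g||c^{(1)}|}f(c^{(1)})g(c^{(2)}),\qquad
\partial f=df-(-1)^{|f|}fd .
$$
It is functorial in $C$ and $M$, and $f(c\otimes c')=f(c)(c')$ identifies the
DG-algebras
\begin{equation}\label{curry}
\Hom(C\otimes C',M)=\Hom(C,\Hom(C',M)).
\end{equation}
For $x\in M$ we write $x\eps$ for the map $c\mapsto\eps(c)x$. The twisting elements
of $\Hom(C,M)$ are Brown's \emph{twisting cochains} \cite{Brown}. For example, the
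definition of the bar differential says that $\pi$ is one. We need two standard
facts.

\smallskip
\noindent(i) \emph{Let $u\in M$ be twisting. Replacing $d$ by $d-\ad_u$ in $M$
replaces $\partial$ by $\partial-\ad_{u\eps}$. A map $\tau$ is a twisting cochain
into $(M,d-\ad_u)$ if and only if $u\eps+\tau$ is a twisting cochain into $(M,d)$.}

Indeed, $(\ad_{u\eps}f)(c)=\ad_u(f(c))$, and \eqref{shift} applies to $u\eps$ and
$\tau$.

\smallskip
\noindent(ii) \emph{A graded coalgebra map $g:C\to BM$ is determined by $E=\pi g$,
and it is a chain map if and only if $E$ is a twisting cochain. If $C$ is
conilpotent, for instance a tensor power of a bar construction, then every $E$ of
degree 1 which kills the coaugmentation arises in this way.}

Indeed, the component of $g$ in words of length $r\geq1$ must be
$(s^{-1}E)^{\otimes r}\Delta^r$, where $\Delta^r:C\to C^{\otimes r}$ is the iterated
diagonal. For conilpotent $C$ the sum of these components is finite on each element
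and, together with $\eps$, defines $g$. The map $dg-gd$ is a coderivation along $g$,
so it vanishes exactly when its projection $E\smile E-\partial E$ does.

\section{Homotopy G-algebras}\label{hga}

\subsection{The defining identities}

An hGa is a DG-algebra $M$ with operations
$E_{1,k}(x;y_1,\dots,y_k)=x\{y_1,\dots,y_k\}$ of degree $-k$, where $x\{\,\}=x$,
subject to three families of identities \cite{GV,Kad}. Mod 2 these are
\emph{distributivity}
\begin{equation}\label{dist}
(xx')\{y_1,\dots,y_k\}=\sum_{p=0}^k x\{y_1,\dots,y_p\}\,x'\{y_{p+1},\dots,y_k\},
\end{equation}
the \emph{higher homotopies} (for $k\geq1$)
\begin{multline}\label{homot}
d(x\{y_1,\dots,y_k\})+(dx)\{y_1,\dots,y_k\}+\sum_i x\{y_1,\dots,dy_i,\dots,y_k\}\\
=y_1\,x\{y_2,\dots,y_k\}+x\{y_1,\dots,y_{k-1}\}\,y_k
+\sum_i x\{y_1,\dots,y_iy_{i+1},\dots,y_k\},
\end{multline}
and the \emph{higher pre-Jacobi identities}
\begin{multline}\label{jac}
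x\{y_1,\dots,y_m\}\{z_1,\dots,z_n\}
=\sum x\{z_1,\dots,z_{i_1},y_1\{z_{i_1+1},\dots,z_{j_1}\},z_{j_1+1},\dots\\
\dots,z_{i_m},y_m\{z_{i_m+1},\dots,z_{j_m}\},z_{j_m+1},\dots,z_n\},
\end{multline}
summed over $0\leq i_1\leq j_1\leq\dots\leq i_m\leq j_m\leq n$.

Put $B=BM$ and collect the operations into one map of degree zero,
$$
\rho:M\to\Hom(B,M),\qquad
\rho(x)(\beta)=x\{\beta\}=x\{y_1,\dots,y_k\}
\quad\text{for }\beta=\langle y_1|\dots|y_k\rangle .
$$
By \ref{twist}(ii), any such $\rho$ determines a graded coalgebra map
$\mu:B\otimes B\to B$, written $\mu(\beta\otimes\gamma)=\beta*\gamma$, whose
projection $E=\pi\mu$ is
\begin{equation}\label{E}
E(\beta\otimes\gamma)=\eps(\beta)\pi(\gamma)+\pi(\beta)\{\gamma\}.
\end{equation}
In this notation the axioms become
\begin{itemize}
\item[(H0)] $x\{\,\}=x$;
\item[(H1)] $\rho$ is a map of graded algebras;
\item[(H2)] $\rho\,d=(\partial-\ad_\pi)\,\rho$;
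\item[(H3)] $x\{\beta\}\{\gamma\}=x\{\beta*\gamma\}$.
\end{itemize}

To see this, evaluate on words. Then (H1) is \eqref{dist}, together with
$1\{\beta\}=\eps(\beta)1$. Condition (H2) is \eqref{homot}: the two sums come from
the bar differential, and the terms with $y_1$ or $y_k$ outside the braces come from
$\ad_\pi$. Finally, the only nonzero values of $E$ on pairs of words are
$E(\langle\,\rangle\otimes\langle z\rangle)=z$ and
$E(\langle y\rangle\otimes\gamma)=y\{\gamma\}$. So the formula for a coalgebra map in
\ref{twist}(ii) expresses
$\langle y_1|\dots|y_m\rangle*\langle z_1|\dots|z_n\rangle$ as the sum of the words
inside the outer braces on the right of \eqref{jac}, and (H3) is \eqref{jac}. Over a
general ring we take (H0)--(H3) as fixing the signs.

\subsection{The product in the bar construction}

The following is well known \cite{GV,Kad}. We prove it for completeness.

\begin{proposition}\label{bar}
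If $M$ is an hGa, then $\mu$ makes $BM$ a DG-bialgebra.
\end{proposition}

\begin{proof}
Put $H=\Hom(B,M)$. Under \eqref{curry}, formula \eqref{E} reads
$E=\pi\eps+\rho\circ\pi\in\Hom(B,H)$. By (H1) and (H2), $\rho\circ\pi$ is a twisting
cochain into $(H,\partial-\ad_\pi)$. Hence $E$ is a twisting cochain by
\ref{twist}(i), and $\mu$ is a chain map by \ref{twist}(ii). By \eqref{E} and (H3),
the projections of $(\alpha*\beta)*\gamma$ and $\alpha*(\beta*\gamma)$ both equal
$$
\eps(\alpha)\eps(\beta)\pi(\gamma)+\eps(\alpha)\pi(\beta)\{\gamma\}
+\pi(\alpha)\{\beta\}\{\gamma\},
$$
so the two coalgebra maps $B^{\otimes3}\to B$ coincide. In the same way, the empty
word is a unit because
$E(\langle\,\rangle\otimes\beta)=\pi(\beta)=E(\beta\otimes\langle\,\rangle)$ by (H0).
\end{proof}

\section{The Adams $\smile_1$-product as a module algebra structure}

A \emph{module algebra} is a graded algebra $M$ with a left action $\diamond$ of $A$
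such that
\begin{equation}\label{modalg}
a\diamond(xy)=(-1)^{|a^{(2)}||x|}(a^{(1)}\diamond x)(a^{(2)}\diamond y),\qquad
a\diamond1=\eps(a)1 .
\end{equation}
Morphisms are $A$-linear algebra maps of degree zero. We speak of a \emph{DG-module
algebra} if $M$ is a DG-algebra and the action $A\otimes M\to M$ is a chain map.

If $M$ is a (DG-)module algebra, so is $\Hom(C,M)$ with
$(a\diamond f)(c)=a\diamond f(c)$. This action is natural in $C$ and $M$ and is
respected by \eqref{curry}.

Since $A$ is a bialgebra, the tensor algebra of any $A$-module is a module algebra
under the diagonal action. We apply this to $sA$ with
$a\diamond[b]=(-1)^{|a|}[ab]$, which is the free $A$-module on
$$
t=[1].
$$
Thus $F=T(sA)$ is a module algebra. Mod 2 the action is
$a\diamond[b_1,\dots,b_n]=[a^{(1)}b_1,\dots,a^{(n)}b_n]$, which is Adams's product
$[a]\smile_1[b_1,\dots,b_n]$.

By \eqref{modalg} we have $a\diamond t^2=(-1)^{|a^{(1)}|}[a^{(1)},a^{(2)}]$, so the
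definition \eqref{D} of $D$ can be rewritten as
\begin{equation}\label{Dt}
D(a\diamond t)=da\diamond t+(-1)^{|a|}a\diamond t^2 .
\end{equation}
In particular $Dt=t^2$, and we may put
\begin{equation}\label{d}
d=D-\ad_t .
\end{equation}
For $a\in\bar A$, the element $\ad_t[a]=[1,a]+(-1)^{|a|}[a,1]$ is exactly the
contribution of $1\otimes a+a\otimes1$ to \eqref{D}. Therefore \emph{$\Omega A$ is a
DG-subalgebra of $(F,d)$}.

\begin{proposition}\label{free}
{\rm(a)} $(F,D)$ is a DG-module algebra.

{\rm(b)} For a module algebra $M$ and an element $u\in M$ of degree 1, there is
exactly one morphism $f:F\to M$ with $f(t)=u$.

{\rm(c)} If $(M,\delta)$ is a DG-module algebra and $\delta u=u^2$, then
$fD=\delta f$.
\end{proposition}

\begin{proof}
(a) We need $D(a\diamond x)=da\diamond x+(-1)^{|a|}a\diamond Dx$ for all $a$. For
$x=b\diamond t$ this follows from \eqref{Dt}, applied to $ab$ and to $b$, and the
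Leibniz rule in $A$. The elements $x$ for which it holds form a subalgebra, by
\eqref{modalg} and because $\Delta$ and $\eps$ are chain maps. So it holds on $F$.

(b) We must put $f(a\diamond t)=a\diamond u$. This $A$-linear map on $sA$ extends
uniquely to an algebra map on $T(sA)$, which is $A$-linear by \eqref{modalg}.

(c) Both $fD$ and $\delta f$ are derivations along $f$, and both send the generator
$a\diamond t$ to $da\diamond u+(-1)^{|a|}a\diamond u^2$.
\end{proof}

\section{The homotopy G-algebra structure on the cobar construction}

Let $B$ be the bar construction of $(F,d)$. By Proposition~\ref{free}(b) there is a
unique morphism of module algebras
\begin{equation}\label{rho}
\rho:F\to\Hom(B,F),\qquad\rho(t)=t\eps+\pi .
\end{equation}
We define $E_{1,k}(x;y_1,\dots,y_k)=\rho(x)\langle y_1|\dots|y_k\rangle$.

By $A$-linearity, $\rho[a]=[a]\eps+(-1)^{|a|}a\diamond\pi$. Multiplying $n$ such
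factors gives
\begin{multline}\label{formula}
E_{1,k}([a_1,\dots,a_n];y_1,\dots,y_k)\\
=\sum_{i_1<\dots<i_k}(-1)^e\,[a_1]\cdots[a_{i_1-1}]\,(a_{i_1}\diamond y_1)\,
[a_{i_1+1}]\cdots(a_{i_k}\diamond y_k)\cdots[a_n],
\end{multline}
where the factor $[a_{i_j}]$ is replaced by $a_{i_j}\diamond y_j$ for each $j$, and
$$
e=\sum_{j=1}^k\Big(|a_{i_j}|+(|y_j|-1)\sum_{i>i_j}(|a_i|+1)\Big).
$$
Mod 2 this is Kadeishvili's formula, and $E_{1,1}$ is Adams's $\smile_1$-product.
Since $\bar A$ is an ideal and $a\diamond1=0$ for $a\in\bar A$, formula
\eqref{formula} shows that both $\Omega A$ and its augmentation ideal are closed
under the operations.

\begin{theorem}
For every DG-bialgebra $A$, the operations \eqref{formula} make $\Omega A$ a homotopy
G-algebra. The bar construction of $\Omega A$, reduced or not, is a DG-bialgebra.
\end{theorem}

\begin{proof}
We verify (H0)--(H3) for $(F,d)$.

(H0) The map $x\mapsto x\{\,\}$ is a morphism of module algebras $F\to F$ which
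fixes $t$. So it is the identity.

(H1) This is part of the definition of $\rho$.

(H2) Let $\partial$ and $\partial_D$ be the differentials of $\Hom(B,F)$ given by
$d$ and by $D$ on the target. By \eqref{d} and \ref{twist}(i), we have
$\partial=\partial_D-\ad_{t\eps}$, and $t\eps+\pi$ is twisting for $\partial_D$
because $\pi$ is twisting for $\partial$. Parts (a) and (c) of
Proposition~\ref{free} now give $\rho D=\partial_D\,\rho$. Since $\rho$ is
multiplicative, $\rho\ad_t=\ad_{t\eps+\pi}\rho$. Subtracting, we get
$$
\rho\,d=(\partial_D-\ad_{t\eps}-\ad_\pi)\,\rho=(\partial-\ad_\pi)\,\rho .
$$

(H3) As functions of $x$, the two sides are the composites
\begin{gather*}
F\xrightarrow{\ \rho\ }\Hom(B,F)\xrightarrow{\ \rho_*\ }
\Hom(B,\Hom(B,F))=\Hom(B\otimes B,F),\\
F\xrightarrow{\ \rho\ }\Hom(B,F)\xrightarrow{\ \mu^*\ }\Hom(B\otimes B,F).
\end{gather*}
Both are morphisms of module algebras, since $\rho$ is one and $\mu$ is a coalgebra
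map. By \eqref{rho} and \eqref{E} they agree on $t$:
$$
t\{\beta\}\{\gamma\}=\big(\eps(\beta)t+\pi(\beta)\big)\{\gamma\}
=\eps(\beta)\eps(\gamma)t+\eps(\beta)\pi(\gamma)+\pi(\beta)\{\gamma\}
=t\{\beta*\gamma\}.
$$
So they are equal by Proposition~\ref{free}(b).

Thus $(F,d)$ is an hGa, and so is its DG-subalgebra $\Omega A$, which is closed under
the operations. By Proposition~\ref{bar}, $B\Omega A$ is a DG-bialgebra. The reduced
bar construction is a sub-bialgebra, because the augmentation ideal of $\Omega A$ is
also closed under the operations.
\end{proof}

\begin{remark}
Let $A$ be conilpotent, for instance connected, and let $g:A\to B\Omega A$ be the
canonical map of DG-coalgebras, determined by $\pi g(a)=[a]-\eps(a)t$. It is noted in
\cite{Kad} that $g$ is multiplicative. This too can be read off from $t$. By
\eqref{rho} we have $t\{g(b)\}=[b]$, and so $[a]\{g(b)\}=[ab]$ by $A$-linearity. Now
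(H3) gives
$$
t\{g(a)*g(b)\}=t\{g(a)\}\{g(b)\}=[ab]=t\{g(ab)\}.
$$
Subtracting $\eps(ab)t$, we see that the coalgebra maps $\mu(g\otimes g)$ and
$a\otimes b\mapsto g(ab)$ have the same projection. Hence they coincide, and $g$ is a
morphism of DG-bialgebras.
\end{remark}

\end{document}
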